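\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\softsup}{($L$,$U$,soft-$\emptyset$,$p$)-\textsc{Supplier}}
\newcommand{\unicen}{($L$,$U$,$\emptyset$,$p$)-\textsc{Center}}
\newcommand{\hardcen}{($L$,$\{U_u\}$,$\emptyset$,$p$)-\textsc{Center}}
\newcommand{\hardsup}{($L$,$\{U_u\}$,$\emptyset$,$p$)-\textsc{Supplier}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1}}

\title{A Short Proof for Capacitated Center Problems\\
with Two-Sided Bounds and Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

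\begin{abstract}
In the capacitated center problem with two-sided bounds and outliers, at least
$p$ clients must be grouped around centers so that the largest radius is as
small as possible. Any number of centers may be opened, but an open center $u$
has to serve between $L$ and $U_u$ clients. The two main theorems of Ding, Hu,
Huang and Li (2017) give a $5$-approximation for the supplier version with soft
uniform capacities, and an $11$-approximation for the center version with hard
non-uniform capacities.

We derive both theorems from one short lemma: in a connected instance with $n$
clients, one can fix $\lfloor n/L\rfloor$ sites at which \emph{every} list of
cluster sizes, each at least $L$ and with sum at most $n$, is realized within
five times the threshold radius. No procedure for rerouting leftover clients is
needed. The lemma also improves the ratio for the supplier version with hard
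non-uniform capacities from $25$ to $11$.
\end{abstract}

\section{Introduction}

Center problems ask us to cover a set of clients in a metric space by clusters
of small radius. Applications often restrict the cluster sizes from both sides.
A server can handle only so many clients, while a cluster that is too small may
be uneconomical, or may fail to keep its members anonymous. It is also natural
to let a few remote clients go unserved, as outliers.

For $k$-center without such restrictions, \citet{gonzalez} and \citet{hs}
obtained the ratio $2$. Uniform upper bounds were introduced by \citet{bkp}, and
\citet{ks} reached the ratios $5$ and $6$ for soft and hard capacities. For
non-uniform upper bounds, the first constant ratio is due to \citet{chk}.
\citet{an} lowered it to $9$, and \citet{ck} obtained $25$ in the presence of
outliers. Lower bounds were studied by \citet{aggarwal} and by \citet{as}.

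\citet{dhhl} combined a uniform lower bound with upper bounds and outliers. For
exactly $k$ centers they extended the known LP roundings, and we do not revisit
that case. Their two main theorems (Theorems 8 and 12 of the arXiv version) give
combinatorial algorithms for an unrestricted number of centers. We know of no
other proof of these theorems.

\topic{Our main results.} We give a simpler proof of both theorems, and extend
the second one. The problem names are explained in Section~\ref{sec:pre}, and
Table~\ref{tab:result} lists all the ratios.
\begin{enumerate}
\item \softsup\ (Section~\ref{sec:uniform}): the upper bounds are equal, and a
facility can be opened several times. We reprove the ratio $5$.
\item \hardcen\ (Section~\ref{sec:center}): the upper bounds are arbitrary, and
each vertex can be opened once. We reprove the ratio $11$.
\item \hardsup\ (Section~\ref{sec:supplier}): as in the previous item, but
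centers must come from a given set of facilities. We improve the ratio from $25$
to $11$. The first two proofs do not use this result.
\end{enumerate}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Problem Setting & Center Version & Supplier Version\\ \hline
($L$,$U$,soft-$\emptyset$,$p$) & 5 & 5\\ \hline
($L$,$U$,$\emptyset$,$p$) & 10 & \textbf{11} (previously 23)\\ \hline
($L$,$\{U_u\}$,soft-$\emptyset$,$p$) & 11 & 11\\ \hline
($L$,$\{U_u\}$,$\emptyset$,$p$) & 11 & \textbf{11} (previously 25)\\ \hline
\end{tabular}
\caption{Ratios proved here. The bold entries improve on \citet{dhhl}, and the
others equal theirs.}
\label{tab:result}
\end{table}

\topic{Our main techniques.} Consider a connected instance with $aL+b$ clients,
where $0\le b<L$. Ding et al.\ build a layered spanning tree of all the
facilities, the core-center tree. A \emph{pass-up} procedure on this tree forms
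$a$ clusters of size $L$ and leaves $b$ clients at the root. A \emph{pass-down}
procedure then inserts these clients one at a time along exchange routes,
keeping track of which clients may still be moved.

We show that this repair can be replaced by a count. We take a sequence of hubs,
each close to an earlier one, and round their loads to multiples of $L$ by
moving clients only toward earlier hubs. In any set of hubs, the earliest one
either holds the $b$ extra clients or is close to $L$ clients that no hub of the
set holds. This is Hall's condition for all admissible cluster sizes at once
(Lemma~\ref{lm:sites}). The pass-down procedure and the core-center tree both
disappear, and what remains is to choose centers of large enough total capacity.

Two ingredients are inherited. Choosing hubs and sending remainders to a parent
is the method of \citet{ks}, of which pass-up is also a variant. Choosing the
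centers by a maximum-weight matching (Lemma~\ref{lm:matching}) is the idea of
\citet[Lemma 13]{dhhl}. We prove both in the form we need. Our contribution is
Lemma~\ref{lm:sites} with its counting argument, and the application in
Section~\ref{sec:supplier}.

\subsection{Other Related Work}

\citet{lyz} place virtual centers in the components of a threshold graph and
fill them by Hall's theorem, for clustering with diversity constraints. Hall's
condition is also behind the distance-$r$ transfers of \citet{an}. Two-sided
bounds with $k$ centers are treated by \citet{dick} through LP rounding, and by
\citet{rs} through a general method for adding a lower bound to an existing
algorithm.

\subsection{Preliminaries}
\label{sec:pre}

\begin{definition}[Capacitated supplier with two-sided bounds and outliers]
An instance consists of finite sets $\calC$ of clients and $\calF$ of
facilities, a metric $\dist$ on $\calC\cup\calF$ (distinct points may be at
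distance $0$), integers $p,L\ge0$, and an integer $U_u\ge L$ for each
$u\in\calF$. A \emph{partial solution} opens a set $F\subseteq\calF$ and serves
a set $C\subseteq\calC$ by a map $\phi:C\to F$ with
$L\le|\phi^{-1}(u)|\le U_u$ for all $u\in F$. Its \emph{radius} is
$\max_{v\in C}\dist(v,\phi(v))$. It is a \emph{solution} if $|C|\ge p$. We seek
a solution of minimum radius.
\end{definition}

In the notation of \citet{dhhl} this is \hardsup, where $\emptyset$ records that
$|F|$ is unrestricted. We write $U$ for $\{U_u\}$ if the upper bounds are equal.
We write soft-$\emptyset$ if $F$ may be a multiset, with the bounds applying to
each copy. The \textsc{Center} version is the case $\calC=\calF$.

We assume $p\ge1$. We also assume $L\ge1$: if $L=0$, we may open every facility
($|\calC|$ times in the soft case), and one maximum flow per candidate radius
solves the problem exactly.

\begin{definition}[Pieces]
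Given $r\ge0$, form the bipartite graph that joins $u\in\calF$ to $v\in\calC$
when $\dist(u,v)\le r$. A point of $\calC\cap\calF$ has one copy on each side.
Delete the facilities with fewer than $L$ neighbors, and then the isolated
clients. The connected components that remain are the \emph{$r$-pieces}. For an
$r$-piece $G$, a \emph{best solution} is a partial solution that assigns clients
only along edges of $G$ and serves as many as possible. We denote this number of
clients by $\opt(G)$.
\end{definition}

The usual thresholding argument lets us treat each piece separately. Its proof
is in Appendix~\ref{app:reduction}.

\begin{lemma}
\label{lm:reduction}
Suppose that for each $r$ and each $r$-piece $G$ we can find, in polynomial
time, a partial solution of radius at most $\rho r$ on the clients of $G$ that
serves at least $\opt(G)$ of them, with different $r$-pieces opening different
facilities. Then there is a polynomial time $\rho$-approximation algorithm.
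\end{lemma}

Write $[a]=\{1,\dots,a\}$. We use only textbook facts about matchings and flows
\citep{schrijver}. Hall's theorem says that finite sets $B_1,\dots,B_a$ have
pairwise disjoint subsets $P_i\subseteq B_i$ of prescribed sizes $s_i$ if and
only if $|\bigcup_{i\in Y}B_i|\ge\sum_{i\in Y}s_i$ for all $Y\subseteq[a]$. A
matching or flow with no augmenting path is maximum. The subsets $P_i$,
maximum-weight bipartite matchings and integral maximum flows can all be
computed in polynomial time.

\section{Two-Sided Bounds and Outliers without the $k$ Constraint}
\label{sec:main}

From now on we fix an $r$-piece $G$ with $n=aL+b$ clients, where $0\le b<L$. Let
$N(u)$ be the set of neighbors of a facility $u$ in $G$. Then $|N(u)|\ge L$, and
so $a\ge1$. Let $\dist_G$ be the shortest-path distance in $G$. The triangle
inequality gives $\dist\le r\cdot\dist_G$.

\subsection{Sites for All Cluster Sizes}

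\begin{lemma}
\label{lm:sites}
In polynomial time we can find facilities $u_1,\dots,u_a$ of $G$, not
necessarily distinct, with the following property. For any integers
$s_1,\dots,s_a\ge L$ with $\sum_i s_i\le n$, we can find in polynomial time
disjoint sets $P_1,\dots,P_a$ of clients of $G$ such that $|P_i|=s_i$ and
$\dist(u_i,v)\le5r$ for all $v\in P_i$.
\end{lemma}

We refer to the index $i$, located at $u_i$, as a \emph{site}.

\begin{proof}
All distances in this proof are measured by $\dist_G$.

\emph{Hubs.} Let any facility be the first hub $h_1$. While some client is at
distance more than $3$ from the set of hubs, follow a shortest path from this
set to that client for four edges. The vertex reached is a facility. Make it the
next hub $h_j$, and let $\pi(j)<j$ be the index of the hub where the path began.
The resulting hubs $h_1,\dots,h_m$ are pairwise at distance at least $4$. Put
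every client into the \emph{cell} $Q_j$ of a nearest hub $h_j$. Then $Q_j$
contains $N(h_j)$ and lies within distance $3$ of $h_j$.

\emph{Rounding.} For $j=m,m-1,\dots,2$, move $|Q_j|\bmod L$ clients of $N(h_j)$
from $Q_j$ to $Q_{\pi(j)}$. This is possible because $Q_j$ loses no client
before its turn, and $Q_j$ does not change after its turn. At the end:
\begin{enumerate}
\item[(i)] $Q_j$ lies within distance $1+4=5$ of $h_j$;
\item[(ii)] $|Q_j|=k_jL$ for $j\ge2$, and hence $|Q_1|=k_1L+b$, for integers
$k_j\ge0$ with sum $a$;
\item[(iii)] $N(h_j)\subseteq Q_1\cup\dots\cup Q_j$.
\end{enumerate}
Let the list $u_1,\dots,u_a$ contain each $h_j$ exactly $k_j$ times.

\emph{Counting.} Let $Y\subseteq[a]$ be nonempty. We have
$\sum_{i\in Y}s_i\le n-L(a-|Y|)=L|Y|+b$. By Hall's theorem, it suffices to find
$L|Y|+b$ clients within distance $5$ of the set of hubs $\{u_i:i\in Y\}$. By (i)
and (ii), the cells of these hubs supply $L|Y|$ such clients. Let $h_j$ be the
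hub of smallest index in the set. If $j=1$, its cell supplies $b$ more. If
$j>1$, then $N(h_{\pi(j)})$ supplies at least $L>b$ more: its clients are within
distance $5$ of $h_j$, and by (iii) they lie in cells of index less than $j$,
which we have not counted.
\end{proof}

\subsection{The Uniform Case: \softsup}
\label{sec:uniform}

\begin{theorem}[first main theorem of \citealp{dhhl}]
\label{thm:five}
The \softsup\ problem can be approximated within a factor of $5$ in polynomial
time.
\end{theorem}

\begin{proof}
Each open center needs $L$ clients, so a best solution opens at most $a$ centers
and $\opt(G)\le\min\{n,aU\}$. This minimum lies between $aL$ and $aU$, so it is
the sum of integers $s_1,\dots,s_a\in[L,U]$. Apply Lemma~\ref{lm:sites} with
these sizes, and serve each $P_i$ by its own copy of $u_i$.
Lemma~\ref{lm:reduction} completes the proof.
\end{proof}

\topic{\unicen.} As Ding et al.\ observe, the ratio $10$ for hard uniform
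capacities follows. Solve the soft version, whose optimum is no larger, and move
each center to a member of its cluster. The centers become distinct, and the
radius at most doubles.

\subsection{\hardcen}
\label{sec:center}

\begin{theorem}[second main theorem of \citealp{dhhl}]
\label{thm:eleven}
The \hardcen\ problem can be approximated within a factor of $11$ in polynomial
time.
\end{theorem}

Now each site needs a center of its own. Given a set $W\subseteq\calF$ of
candidates, let $H$ be the bipartite graph that joins a site $i$ to $w\in W$, by
an edge of weight $U_w$, whenever $\dist(u_i,w)\le6r$. Compute a maximum-weight
matching $M$ of $H$, and write $c_i$ for the partner of a matched site $i$. There
is no augmenting path for $M$, since augmenting would keep all matched
candidates and add one of positive weight. Thus $M$ also has maximum
cardinality.

\begin{lemma}
\label{lm:matching}
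Suppose that $W$ contains all facilities of $G$ and that $M$ matches every site.
Then we can find in polynomial time a partial solution of radius at most $11r$
on the clients of $G$ that opens $c_1,\dots,c_a$ and serves at least $\opt(G)$
clients.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:eleven}]
Let $W$ be the set of points that occur as clients of $G$. These points can be
opened because $\calC=\calF$, and different pieces have disjoint sets $W$. Every
facility of $G$ is adjacent to its own client copy, and so belongs to $W$. Apply
Lemma~\ref{lm:sites} with all $s_i=L$. One point from each $P_i$ gives a matching
of $H$ that covers every site, so $M$ covers every site too. Now use
Lemmas~\ref{lm:matching} and~\ref{lm:reduction}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:matching}]
Let $O\subseteq W$ be the open set of a best solution. Lemma~\ref{lm:sites} with
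sizes $L+b,L,\dots,L$ partitions the clients of $G$ into $a$ parts. Any $t\ge1$
members of $O$ serve at least $tL$ clients. These clients meet at least $t$
parts, since $t-1$ parts hold at most $(t-1)L+b<tL$ clients. A member of $O$
that serves a client of the $i$-th part is within $r+5r$ of $u_i$, and so is
adjacent to $i$ in $H$. By Hall's theorem, some matching of $H$ covers $O$.
Therefore
\[
\sum_{i=1}^aU_{c_i}\ \ge\ \sum_{w\in O}U_w\ \ge\ \opt(G).
\]
Choose integers $s_i\in[L,U_{c_i}]$ with sum $\min\{n,\sum_iU_{c_i}\}$, which is
possible because this minimum is at least $aL$. The sum is at least $\opt(G)$.
Apply Lemma~\ref{lm:sites} with these sizes and assign $P_i$ to $c_i$. The radius
is at most $5r+6r$.
\end{proof}

\section{Capacitated Supplier with Hard Two-Sided Bounds and Outliers}
\label{sec:supplier}

In the supplier version there may be too few facilities to match every site.
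However, all facilities near an unmatched site are then open, so around that
site we can do as well as a best solution.

\begin{theorem}
\label{thm:supplier}
The \hardsup\ problem can be approximated within a factor of $11$ in polynomial
time.
\end{theorem}

\begin{proof}
Let $W$ be the set of facilities of $G$, define $H$ and $M$ as in
Section~\ref{sec:center}, and open the set $F$ of matched facilities. By
Lemmas~\ref{lm:reduction} and~\ref{lm:matching}, it remains to handle a piece in
which some site $i_0$ is unmatched. Lemma~\ref{lm:sites} partitions the clients
of $G$ into $P_1,\dots,P_a$, with $|P_{i_0}|=L+b$ and $|P_i|=L$ for $i\ne i_0$.

Consider the network with a unit arc from the source to each client of $G$, a
unit arc from each client to each $w\in F$ within distance $11r$, and an arc of
capacity $U_w$ from each $w\in F$ to the sink. Sending $P_i$ to $c_i$ for every
matched site $i$ is a flow that gives each $w\in F$ exactly $L$ clients. Augment
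it along simple paths to an integral maximum flow. No augmentation lowers the
flow on an arc into the sink, so the result is a partial solution of radius at
most $11r$. We need only show that some flow has value at least $\opt(G)$.

Let $Y$ consist of the unmatched sites and all sites reachable from them by
$M$-alternating paths in $H$. As $M$ has no augmenting path, every neighbor of a
site in $Y$ is matched to a site in $Y$. Let $\phi^*$ be the assignment of a
best solution. For $i\notin Y$, send $P_i$ to $c_i$. For $i\in Y$, send each
$v\in P_i$ that $\phi^*$ serves to $\phi^*(v)$. This facility is within $6r$ of
$u_i$, so it equals $c_j$ for some $j\in Y$. Hence a facility matched outside
$Y$ receives $L$ clients, and a facility matched into $Y$ receives only clients
that it serves under $\phi^*$. All upper bounds hold, and every client served by
$\phi^*$ is sent, as required.
\end{proof}

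Theorem~\ref{thm:supplier} includes uniform upper bounds. It also covers soft
capacities, by replacing each facility with $|\calC|$ copies at the same
location. This gives the remaining entries of Table~\ref{tab:result}.

\appendix

\section{Proof of Lemma~\ref{lm:reduction}}
\label{app:reduction}

\begin{proof}
Try the client--facility distances $r$ in increasing order. For each $r$, the
union of the partial solutions found for the $r$-pieces is a partial solution of
radius at most $\rho r$. Return the first union that serves at least $p$ clients,
and report infeasibility if there is none.

Suppose the instance is feasible. Its optimal radius $r^*$ is one of these
distances. At $r=r^*$, each facility open in an optimal solution has at least
$L$ neighbors, so it is not deleted, and its whole cluster lies in its piece.
Hence $\sum_G\opt(G)\ge p$, and the algorithm stops at some $r\le r^*$.
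\end{proof}

\end{document}
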